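\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\title{A short proof of the stability of travelling fronts for
reaction-diffusion-convection systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rs}{{\mathbb R}}
\newcommand{\RN}{{\mathbb R}^N}
\newcommand{\buc}{{\mathfrak C}}
\newcommand{\eg}{{\mathfrak e}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\lop}{{\mathcal L}}
\newcommand{\pop}{{\mathcal P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\noindent {\em Proof.~~}}
\newcommand{\qed}{\hfill $\Box$ \par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be an increasing travelling front, joining two stable equilibria, of a
cooperative system
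$$ u_t = Au_{xx} + f(u,u_x), \qquad x\in\rs,\ t>0,\ u(x,t)\in\RN . $$
Crooks proved that a solution which starts near $w$ for large $|x|$, and takes
values in or near the order interval between the equilibria, converges in
$BUC^1$ to a translate of the front. The convergence holds at every exponential
rate below the spectral gap of the linearisation about $w$. We give a short
proof of this theorem under the same hypotheses. One sliding argument proves
convergence both for the system and for its linearisation. The linear case
yields the spectral gap, with no study of the essential spectrum or of
eigenfunctions. The rate then follows by differentiating a single time-$T$ map.
\end{abstract}

\section{Introduction}

We study the large-time behaviour of the solution of
\begin{equation}\label{orig}
u_t = Au_{xx}+f(u,u_x), \quad x\in\rs,\ t>0, \qquad u(\cdot,0)=\phi ,
\end{equation}
where $u$ takes values in $\RN$ and $f=f(q,p)$ belongs to
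$C^1(\RN\times\RN,\RN)$. Inequalities between vectors, strict or not, are meant
in every component, and $|q|=\max_i|q_i|$. The hypotheses are those of Crooks
\cite{Crooks}:
\begin{description}
\item[(a)] the matrix $A$ is diagonal, with positive diagonal entries;
\item[(f1)] $f_i$ depends on $p$ only through $p_i$;
\item[(f2)] $\partial f_i/\partial q_j>0$ everywhere when $i\neq j$;
\item[(f3)] there are vectors $E^-<E^+$ with $f(E^\pm,0)=0$, and each eigenvalue
of $d_qf[E^\pm,0]$ has negative real part;
\item[(f4)] $|f(q,p)|\le\mu(|q|)(1+|p|^r)$ for some $r\in(1,2)$ and some
increasing function $\mu$;
\item[(TW)] the equation has a solution $w(x-ct)$ with $w(\pm\infty)=E^\pm$,
whose derivative $w'$ is positive and bounded.
\end{description}

For scalar equations without convection, the global stability of such a front
is due to Fife and McLeod \cite{FM}. Systems without convection are treated in
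\cite{Vol3} and \cite{RTV}, and the result for (\ref{orig}) is
\cite[Theorem 5.4]{Crooks}. Its proof there has four stages: spectral analysis
of the linearisation, local stability by means of an equation for the phase, a
homotopy argument for monotone data, and a Harnack-type estimate which produces
a monotone function in the $\omega$-limit set. Two other routes are known for
related problems. Chen's squeezing method \cite{Chen}, carried over to monotone
systems by Tsai \cite{Tsai}, needs no spectral theory. It gives some exponential
rate, but does not identify that rate with the spectral gap. Alternatively,
convergence can be drawn from the theory of order-preserving semiflows
\cite{OM,Zhao}, and a rate obtained afterwards from a separate spectral
analysis, as in \cite{XZ,DHZ}; see also \cite{ABC}. The point of the present
paper is that no separate analysis is needed, because the convergence argument
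applies unchanged to the linearised equation.

We write $\eg=(1,\ldots,1)$, and $d_qf$, $d_pf$ for the partial Jacobian
matrices of $f$. The space $\buc^k=BUC^k(\rs,\RN)$ consists of the functions
whose derivatives of orders $0,\ldots,k$ are bounded and uniformly continuous.
The norm in $\buc=\buc^0$ is $\|g\|_0=\sup|g|$, and that in $\buc^1$ is
$\|g\|_1=\|g\|_0+\|g'\|_0$. We abbreviate $v(\cdot,t)$ to $v(t)$.

In the moving frame, $v(x,t)=u(x+ct,t)$ satisfies
\begin{equation}\label{N}
v_t=F(v):=Av_{xx}+cv_x+f(v,v_x).
\end{equation}
Let $v^\phi$ be the solution with $v^\phi(0)=\phi\in\buc^1$. Each translate
$w_s=w(\cdot+s)$ is a stationary solution of (\ref{N}), and the linearisation
about $w$ is
\begin{equation}\label{L}
v_t=\lop v:=Av_{xx}+\{cI+d_pf[w,w']\}v_x+d_qf[w,w']v .
\end{equation}
The equation $F(w)=0$ shows that $w''$ is bounded. So the integrable function
$w'$ tends to zero at $\pm\infty$, and then so does $w''$, by {\bf (f3)}.
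Differentiating $F(w)=0$ gives $w'\in\buc^2$ and $\lop w'=0$. We regard $\lop$ as
an operator in $\buc$ with domain $\buc^2$, complexified when its spectrum is
concerned, and put
\begin{equation}\label{gap}
\gamma_0=-\sup\{\operatorname{Re}\lambda:\lambda\in\sigma(\lop),\ \lambda\ne0\}.
\end{equation}
The main result, Theorem \ref{main}, says that $\gamma_0>0$ and that, for
front-like $\phi$, there is $\chi\in\rs$ with
$$ \|v^\phi(t)-w_\chi\|_1=O(e^{-\gamma t})\quad\mbox{for every }
\gamma\in(0,\gamma_0). $$

Section 2 constructs sub- and supersolutions for (\ref{N}) and (\ref{L}) by one
computation. They are a variant of those in \cite{FM} and \cite{Crooks}.
Section 3 proves convergence for both equations together. The use there of the
least stationary solution above the $\omega$-limit set comes from the theory of
order-preserving systems \cite{OM,Zhao}. The balance between a gain on a bounded
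interval and a smaller loss outside it is the idea behind the squeezing method
\cite{Chen}. In section 4 the spectral gap is read off from the linear case;
compactness turns strong convergence into norm convergence, as it does for
quasi-compact semigroups \cite[Section V.3]{EN}. Section 5 is a discrete-time
form of the usual principle of linearised stability for a curve of equilibria
\cite[Section 5.1]{Henry}, and section 6 completes the proof.

The Appendix contains the general parabolic theory that we use: the maximum
principle, local existence, two facts about analytic semigroups and some
{\em a priori} bounds. None of it concerns the stability of fronts, and no
result of \cite{Crooks} is assumed.

\section{Sub- and supersolutions}

To treat the two equations together, put
$$ z_s=w_s\ \mbox{ for (\ref{N})},\qquad z_s=sw'\ \mbox{ for (\ref{L})},
\qquad s\in\rs . $$
In both cases $z_s$ is a stationary solution, $\partial_sz_s(x)$ is continuous
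in $(s,x)$, and
\begin{equation}\label{Z}
\partial_sz_s>0,\qquad \partial_sz_s(x)\to0\ \mbox{ as }|x|\to\infty,
\mbox{ uniformly for bounded }s .
\end{equation}

By {\bf (f2)}, {\bf (f3)} and the Perron-Frobenius theorem, $d_qf[E^\pm,0]$ has
an eigenvector $\eg^\pm>0$ with negative eigenvalue. Fix any $\hat\eta>0$ such
that
\begin{equation}\label{adm}
\beta^{-1}f(E^\pm+\beta\eg^\pm,0)<0\quad\mbox{and}\quad
E^-+\beta\eg^-<E^++\beta\eg^+\qquad\mbox{for }0<|\beta|<\hat\eta .
\end{equation}
Every sufficiently small $\hat\eta$ has this property. Fix also
$\eta\in(0,\hat\eta)$. We consider initial data $\phi\in\buc^1$ with
\begin{equation}\label{data}
E^--\eta\eg^-\le\phi\le E^++\eta\eg^+,\qquad
\limsup_{x\to\pm\infty}|\phi_i(x)-E_i^\pm|\le\eta\eg_i^\pm\quad(1\le i\le N).
\end{equation}

\noindent{\bf Remark.} This covers all the data of \cite[Theorem 5.4]{Crooks},
because the constant $\hat\eta$ constructed in the Appendix of that paper
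satisfies (\ref{adm}). Indeed, it is chosen so that
$d_qf[E^\pm+\beta\eg^\pm,0]\eg^\pm<0$ for $|\beta|<\hat\eta$, and so that
$\hat\eta|\tilde\pg_i'|\le\frac12$ for certain functions $\tilde\pg_i$ with
$\tilde\pg_i(E_i^\pm)=\eg_i^\pm$. Integrating these two inequalities gives the
two parts of (\ref{adm}).

\medskip
Choose $\eta_1\in(\eta,\hat\eta)$ and define
$$ \pg=\eg^-+\Lambda(w-E^-),\qquad
\Lambda=\operatorname{diag}\Big(\frac{\eg_i^+-\eg_i^-}{E_i^+-E_i^-}\Big). $$
Each $\pg_i$ lies between $\eg_i^-$ and $\eg_i^+$, and
$\pg(\pm\infty)=\eg^\pm$. The second part of (\ref{adm}) gives
\begin{equation}\label{incr}
(w+\beta\pg)'=(I+\beta\Lambda)w'>0\qquad\mbox{for }|\beta|\le\eta_1 .
\end{equation}

\begin{lemma}\label{barrier}
There are $\alpha,\nu>0$ with the following property. Given $s\in\rs$ and
$|\delta|\le\eta_1$, let $\beta(t)=\delta e^{-\nu t}$ and
$\xi(t)=s+\alpha\delta(1-e^{-\nu t})$. Then
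$$ U(x,t)=(w+\beta(t)\pg)(x+\xi(t))\quad\mbox{and}\quad
V(x,t)=\xi(t)w'(x)+\beta(t)\pg(x) $$
are supersolutions of (\ref{N}) and (\ref{L}) respectively if $\delta\ge0$, and
subsolutions if $\delta\le0$.
\end{lemma}

\proof For $|\beta|\le\eta_1$ let
$$ H(\cdot,\beta)=A\pg''+c\pg'+\int_0^1\{(d_qf)\pg+(d_pf)\pg'\}\,d\theta , $$
with the derivatives of $f$ evaluated at
$(w+\theta\beta\pg,\,w'+\theta\beta\pg')$. Then
$F(w+\beta\pg)=\beta H(\cdot,\beta)$ and $\lop\pg=H(\cdot,0)$. As
$x\to\pm\infty$,
$$ H(x,\beta)\to\int_0^1d_qf[E^\pm+\theta\beta\eg^\pm,0]\,\eg^\pm\,d\theta $$
uniformly in $\beta$. The limit is continuous in $\beta$. It is negative, by
(\ref{adm}) if $\beta\ne0$ and by the choice of $\eg^\pm$ if $\beta=0$. Hence
there are $\nu,M>0$ such that $H+\nu\pg\le0$ for $|x|\ge M$, $|\beta|\le\eta_1$.
By (\ref{incr}) and the compactness of $[-M,M]\times[-\eta_1,\eta_1]$, we can
take $\alpha$ so large that
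$$ Q(\cdot,\beta):=\alpha\nu(w+\beta\pg)'-\nu\pg-H(\cdot,\beta)\ge0
\quad\mbox{on }\rs,\mbox{ for }|\beta|\le\eta_1 . $$
Since $\beta'=-\nu\beta$ and $\xi'=\alpha\nu\beta$,
$$ U_t-F(U)=\beta\,Q(x+\xi,\beta),\qquad V_t-\lop V=\beta\,Q(x,0). $$
Both are non-negative if $\delta\ge0$, and non-positive if $\delta\le0$. \qed

\begin{corollary}\label{stab}
There are $K\ge1$ and $\delta_0>0$ such that, for $s\in\rs$ and
$0\le\delta\le\delta_0$, each solution $v$ of (\ref{N}) or (\ref{L}) satisfies,
as long as it exists,
\begin{align*}
v(0)\le z_s+\delta\eg\quad&\Rightarrow\quad
v(t)\le z_{s+K\delta}+K\delta e^{-\nu t}\eg,\\
v(0)\ge z_s-\delta\eg\quad&\Rightarrow\quad
v(t)\ge z_{s-K\delta}-K\delta e^{-\nu t}\eg .
\end{align*}
\end{corollary}

\proof Take $m>0$ with $\pg\ge m\eg$, and set $\delta_0=m\eta_1$ and
$K=\max\{1,\alpha/m,\|\pg\|_0/m\}$. Use Theorem \ref{mp} (Appendix) to compare
$v$ with the functions of Lemma \ref{barrier}, with $\pm\delta/m$ in place of
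$\delta$. \qed

Call a solution $v$ of (\ref{N}) or (\ref{L}) {\em $R$-trapped} if
$\|v(0)\|_1\le R$ and, as long as $v$ exists,
\begin{equation}\label{trapped}
z_{-R}-Re^{-\nu t}\eg\le v(t)\le z_R+Re^{-\nu t}\eg .
\end{equation}
Call it {\em trapped} if it is $R$-trapped for some $R$, and hence for all
larger $R$. By Proposition \ref{bounds} (Appendix), $R$-trapped solutions $v$,
$\tilde v$ of the same equation exist for all $t\ge0$ and satisfy
\begin{equation}\label{smooth}
\|v(t)\|_1\le C_R,\qquad
\|v(t+1)-\tilde v(t+1)\|_1\le C_R\|v(t)-\tilde v(t)\|_0 .
\end{equation}

\begin{lemma}\label{trap}
\begin{itemize}
\item[(i)] If $\phi\in\buc^1$ satisfies (\ref{data}), then $v^\phi$ is trapped.
\item[(ii)] Each solution $v$ of (\ref{L}) is $K\|v(0)\|_1$-trapped.
\end{itemize}
\end{lemma}

\proof (i) The function $w+\eta_1\pg$ increases from $E^-+\eta_1\eg^-$ to
$E^++\eta_1\eg^+$. Since $\eta<\eta_1$, all its translates lie above $\phi$ on
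one half-line $(-\infty,-M]$. For large $s$, the translate
$(w+\eta_1\pg)(\cdot+s)$ exceeds $E^++\eta\eg^+$ on $[-M,\infty)$, and so lies
above $\phi$ on all of $\rs$. In the same way
$(w-\eta_1\pg)(\cdot-s)\le\phi$ for large $s$. Now compare $v^\phi$ with the
functions $U$ of Lemma \ref{barrier} for $\delta=\pm\eta_1$.

(ii) By linearity we may assume that $\|v(0)\|_1=\delta_0$. Apply Corollary
\ref{stab} with $s=0$ and $\delta=\delta_0$. \qed

\section{Convergence of trapped solutions}

In this section the equation is either (\ref{N}) or (\ref{L}).

\begin{lemma}\label{compact}
If the solutions $v_n$ are all $R$-trapped and $t_n\to\infty$, then $v_n(t_n)$
has a subsequence which converges in $\buc^1$.
\end{lemma}

\proof By (\ref{smooth}) and the Arzel\`a-Ascoli theorem, a subsequence of
$v_n(t_n-1)$ converges locally uniformly. By (\ref{Z}), $z_R-z_{-R}$ vanishes at
$\pm\infty$, so (\ref{trapped}) shows that this subsequence is Cauchy in $\buc$.
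By (\ref{smooth}) again, the corresponding subsequence of $v_n(t_n)$ is Cauchy
in $\buc^1$. \qed

\begin{theorem}\label{conv}
If $v$ is trapped, then there is $\chi\in\rs$ such that $v(t)\to z_\chi$ in
$\buc^1$ as $t\to\infty$.
\end{theorem}

\proof Let $W$ be the set of limits in $\buc^1$ of sequences $v(t_n)$ with
$t_n\to\infty$. It is nonempty by Lemma \ref{compact}, and its elements lie
between $z_{-R}$ and $z_R$ for some $R$. So we may define
$$ \chi=\min\{s\in\rs:\psi\le z_s\mbox{ for all }\psi\in W\}. $$
By Lemma \ref{compact}, it suffices to show that $W=\{z_\chi\}$.

Suppose that $\psi_0\in W$ and $\psi_0\ne z_\chi$. Let $\psi$ be the value, at a
small positive time, of the solution starting from $\psi_0$. Then $\psi\in W$ by
continuous dependence (Proposition \ref{local}), and $\psi<z_\chi$ on $\rs$ by
the strong maximum principle (Theorem \ref{mp}). Using (\ref{Z}), choose $M$
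such that
$$ \partial_sz_s(x)\le\frac1{4K}\,\eg\qquad
\mbox{for }|x|\ge M,\ s\in[\chi-1,\chi]. $$
Then choose $h\in(0,1)$ so small that $h\le2K\delta_0$ and
$\psi\le z_{\chi-h}$ on $[-M,M]$. Outside this interval
$z_\chi\le z_{\chi-h}+\frac h{4K}\eg$. Hence
$\psi\le z_{\chi-h}+\frac h{4K}\eg$ on all of $\rs$. Since $\psi\in W$, there is
a time $t_0$ at which
$$ v(t_0)\le z_{\chi-h}+\frac h{2K}\,\eg . $$
Corollary \ref{stab} now gives
$v(t_0+t)\le z_{\chi-h/2}+\frac h2e^{-\nu t}\eg$ for all $t\ge0$. Thus every
element of $W$ lies below $z_{\chi-h/2}$, contrary to the definition of $\chi$.
\qed

\section{Properties of $\lop$}

The operator $\lop$ generates an analytic semigroup $e^{t\lop}$ on $\buc$, and
$e^{\lop}$ is bounded from $\buc$ to $\buc^1$ (see the Appendix). We apply
section 3 to this semigroup.

\begin{proposition}\label{linear}
The number $\gamma_0$ in (\ref{gap}) is positive. There is a bounded linear
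functional $w^*$ on $\buc$ such that, for each $\gamma\in(0,\gamma_0)$ and some
$C_\gamma>0$,
\begin{equation}\label{lindecay}
\|e^{t\lop}g-w^*(g)w'\|_1\le C_\gamma e^{-\gamma t}\|g\|_0,
\qquad g\in\buc,\ t\ge1 .
\end{equation}
\end{proposition}

\proof By Lemma \ref{trap} (ii), the solutions $t\mapsto e^{(t+1)\lop}g$ with
$\|g\|_0\le1$ are $R$-trapped for a single $R$. So Theorem \ref{conv} shows
that, for every $g\in\buc$, $e^{t\lop}g$ tends to a limit of the form
$\pop g=w^*(g)w'$. The functional $w^*$ is linear, and
$|w^*(g)|\le R\|g\|_0$. Since $\pop$ is the strong limit of the semigroup,
$\pop e^{t\lop}=e^{t\lop}\pop=\pop=\pop^2$. Also $\pop w'=w'$.

The convergence holds in the operator norm on $\buc$. To see this, let
$t_n\to\infty$ and $\|g_n\|_0\le1$. By Lemma \ref{compact},
$\psi_n=e^{t_n\lop}g_n$ converges to some $\psi$ along a subsequence. The
operators $e^{t_n\lop}-\pop$ are uniformly bounded, so along that subsequence
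$$ (e^{2t_n\lop}-\pop)g_n
=(e^{t_n\lop}-\pop)(\psi_n-\psi)+(e^{t_n\lop}-\pop)\psi\to0 . $$
As the sequences were arbitrary, $\|e^{t\lop}-\pop\|\to0$.

Now $\buc=\operatorname{span}\{w'\}\oplus\ker\pop$, and the semigroup preserves
both summands. Hence $\sigma(\lop)=\{0\}\cup\sigma(\lop_2)$, where $\lop_2$ is
the part of $\lop$ in $\ker\pop$. The analytic semigroup $e^{t\lop_2}$ tends to
zero in norm, so its growth bound is negative. By (\ref{growth}), this bound
equals $\sup\operatorname{Re}\sigma(\lop_2)$. Therefore
$\sigma(\lop_2)=\sigma(\lop)\setminus\{0\}$, and the growth bound is
$-\gamma_0<0$. Finally, (\ref{lindecay}) follows from the identity
$e^{t\lop}-\pop=e^{\lop}e^{(t-1)\lop_2}(I-\pop)$. \qed

\section{Local stability}

For $\phi\in\buc^1$, let $\dist(\phi)=\inf_{s\in\rs}\|\phi-w_s\|_1$.

\begin{lemma}\label{contract}
Let $\gamma\in(0,\gamma_0)$. There are $T,\rho>0$ such that if
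$\dist(\phi)<\rho$, then $v^\phi$ exists on $[0,T]$ and
$$ \dist(v^\phi(T))\le e^{-\gamma T}\dist(\phi). $$
\end{lemma}

\proof Applying (\ref{lindecay}) with a rate between $\gamma$ and $\gamma_0$, we
can fix $T\ge1$ such that
$$ \|e^{T\lop}g-w^*(g)w'\|_1\le\tfrac12e^{-\gamma T}\|g\|_1,
\qquad g\in\buc^1 . $$
Let $g\to0$ in $\buc^1$. By Proposition \ref{local} (Appendix),
$y=v^{w+g}-w$ exists on $[0,T]$, and $\|y(t)\|_1=O(\|g\|_1)$ there. Since $f$ is
$C^1$, it follows that $\|y_t-\lop y\|_0=o(\|g\|_1)$ uniformly on $(0,T]$. Lemma
\ref{gron} (Appendix), applied to $y(t)-e^{t\lop}g$, gives the first of the
expansions
$$ v^{w+g}(T)=w+e^{T\lop}g+o(\|g\|_1),\qquad
w_{w^*(g)}=w+w^*(g)w'+o(\|g\|_1) $$
in $\buc^1$. The second holds because $w\in\buc^2$. Subtracting, we find
$\rho>0$ such that
$$ \dist(v^{w+g}(T))\le\|v^{w+g}(T)-w_{w^*(g)}\|_1\le e^{-\gamma T}\|g\|_1
\qquad\mbox{for }\|g\|_1<\rho . $$
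By translation invariance,
$\dist(v^\phi(T))\le e^{-\gamma T}\|\phi-w_s\|_1$ whenever
$\|\phi-w_s\|_1<\rho$. Take the infimum over such $s$. \qed

\section{Global stability}

We can now prove the theorem of Crooks. The form in
\cite[Theorem 5.4]{Crooks} is obtained by writing $\gamma=\gamma_0-\epsilon$.

\begin{theorem}\label{main}
Assume {\bf (a)}, {\bf (f1)--(f4)} and {\bf (TW)}. Then $\gamma_0>0$. Let
$\hat\eta$ satisfy (\ref{adm}), and let $\phi\in\buc^1$ satisfy (\ref{data}) for
some $\eta\in(0,\hat\eta)$. Then $v^\phi$ exists for all time, and there is
$\chi\in\rs$ such that, for each $\gamma\in(0,\gamma_0)$ and some $N_\gamma>0$,
$$ \|v^\phi(t)-w(\cdot+\chi)\|_1\le N_\gamma e^{-\gamma t}
\qquad\mbox{for all }t\ge0 . $$
\end{theorem}

\proof Proposition \ref{linear} gives $\gamma_0>0$. By Lemma \ref{trap} (i),
$v=v^\phi$ is trapped, and so global. By Theorem \ref{conv}, $v(t)\to w_\chi$ in
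$\buc^1$ for some $\chi$.

Fix $\gamma\in(0,\gamma_0)$. Lemma \ref{contract} gives
$\dist(v(t+T))\le e^{-\gamma T}\dist(v(t))$ for all large $t$. Hence there is
$C>0$ such that, for each large $t$, we can choose $s=s(t)$ with
$$ \|v(t)-w_s\|_0\le\delta:=Ce^{-\gamma t}\le\delta_0 . $$
Apply Corollary \ref{stab} from time $t$ onwards and pass to the limit. This
gives $w_{s-K\delta}\le w_\chi\le w_{s+K\delta}$, that is,
$|\chi-s|\le K\delta$. Therefore
$$ \|v(t)-w_\chi\|_0\le(1+K\|w'\|_0)\,Ce^{-\gamma t} $$
for large $t$. The second inequality in (\ref{smooth}), with
$\tilde v=w_\chi$, turns this into the required estimate in $\buc^1$ for large
$t$. The first inequality in (\ref{smooth}) covers the remaining bounded
interval of time. \qed

The uniqueness statement \cite[Corollary 5.5]{Crooks} follows as well.

\begin{corollary}
Let $\phi$ be as in Theorem \ref{main}. If $\phi(x-\hat ct)$ solves
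(\ref{orig}) for some $\hat c\in\rs$, then $\hat c=c$ and $\phi$ is a translate
of $w$.
\end{corollary}

\proof Here $v^\phi(t)=\phi(\cdot+(c-\hat c)t)$ tends to $w_\chi$. Comparing
times $t$ and $t+1$ in the limit gives $w_{\chi+c-\hat c}=w_\chi$. So
$\hat c=c$, and then $\phi=w_\chi$. \qed

\appendix
\section{Appendix}

\noindent{\bf Comparison theorem}

\begin{theorem}\label{mp}
Let $D,B$ be bounded continuous matrix-valued functions on $\rs\times[0,T]$,
with $D$ diagonal and $B_{ij}>0$ for $i\ne j$. Let $y$ be bounded and continuous
on $\rs\times[0,T]$, with $y_t,y_x,y_{xx}$ continuous for $t>0$. Suppose that
$$ y_t\ge Ay_{xx}+Dy_x+By\quad\mbox{for }t>0,\qquad y(0)\ge0 . $$
Then $y\ge0$. If also $y(0)\not\equiv0$, then $y>0$ on $\rs\times(0,T]$.
\end{theorem}

This is the classical maximum principle for weakly coupled systems; see
\cite[Chapter 3]{PW} and \cite[p 242, Theorem 5.3]{Vol3}. The second assertion
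reduces to the scalar strong maximum principle. Indeed, if $y_i(x_0,t_0)=0$ with
$t_0>0$, that principle gives $y_i\equiv0$ for $t\le t_0$, and the $i$-th
inequality then forces the other components to vanish for $t\le t_0$ too.

Consider a supersolution and a subsolution of (\ref{N}), or of (\ref{L}), which
are continuous from $[0,T]$ to $\buc^1$. By {\bf (f1)}, {\bf (f2)} and the
integral form of the mean value theorem, their difference satisfies a
differential inequality of the above type. This is how the theorem is used.

\bigskip
\noindent{\bf Local existence and analytic semigroups}

\medskip\noindent
Both (\ref{N}) and (\ref{L}) have the form $v_t=Av_{xx}+G(v)$, where
$G:\buc^1\to\buc$ is Lipschitz on bounded sets. The standard theory of
semilinear equations \cite[Section 7.1]{Lunardi} gives the following.

\begin{proposition}\label{local}
For each initial value in $\buc^1$, such an equation has a unique maximal
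solution
$$ v\in C([0,\tau),\buc^1)\cap C((0,\tau),\buc^2)\cap C^1((0,\tau),\buc). $$
If $\|v(t)\|_1$ is bounded, then $\tau=\infty$. For each $T<\tau$ there is $C$
such that every solution $\tilde v$ with $\|\tilde v(0)-v(0)\|_1$ small enough
exists on $[0,T]$ and satisfies
$\|\tilde v(t)-v(t)\|_1\le C\|\tilde v(0)-v(0)\|_1$ there.
\end{proposition}

We also use two linear facts. First, the sum of $A\partial_x^2$ and a bounded
operator from $\buc^1$ to $\buc$, taken with domain $\buc^2$, generates a
strongly continuous analytic semigroup on $\buc$
\cite[Corollary 3.1.9 and Proposition 2.4.1]{Lunardi}. This applies to $\lop$.
In particular, $e^{\lop}$ is bounded from $\buc$ to $\buc^2$, and the solutions
of (\ref{L}) are given by $v(t)=e^{t\lop}v(0)$. Second, the growth bound of an
analytic semigroup equals the spectral bound of its generator ${\mathcal A}$
\cite[Corollary IV.3.12]{EN}:
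\begin{equation}\label{growth}
\inf_{t>0}t^{-1}\log\|e^{t{\mathcal A}}\|
=\lim_{t\to\infty}t^{-1}\log\|e^{t{\mathcal A}}\|
=\sup\operatorname{Re}\sigma({\mathcal A}).
\end{equation}

\bigskip
\noindent{\bf Global existence and {\em a priori} bounds}

\medskip\noindent
The heat semigroup $S_t=e^{tA\partial_x^2}$ commutes with $\partial_x$, and
satisfies $\|S_tg\|_0\le\|g\|_0$ and $\|(S_tg)'\|_0\le Ct^{-1/2}\|g\|_0$. We
combine these properties with the variation of constants formula
\begin{equation}\label{duh}
y(t)=S_{t-t_0}y(t_0)+\int_{t_0}^tS_{t-s}(y_t-Ay_{xx})(s)\,ds .
\end{equation}

\begin{lemma}\label{gron}
Let $y$ have the regularity stated in Proposition \ref{local}, and suppose that
$\|y_t-Ay_{xx}\|_0\le k\|y\|_1+b$ on $(0,T]$ for constants $k,b\ge0$. Then
$\|y(T)\|_1\le C(\|y(0)\|_0+b)$, where $C$ depends only on $A$, $k$ and $T$.
\end{lemma}

\proof By (\ref{duh}), for $0<t\le T$,
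$$ \|y(t)\|_1\le C_1t^{-1/2}(\|y(0)\|_0+b)
+C_1\int_0^t(t-s)^{-1/2}\|y(s)\|_1\,ds , $$
with $C_1=C_1(A,k,T)$. By the singular Gronwall inequality
\cite[Lemma 7.1.1]{Henry}, the integral term may be dropped if $C_1$ is replaced
by a larger constant depending only on $C_1$ and $T$. \qed

\begin{proposition}\label{bounds}
Let $v$ solve (\ref{N}) or (\ref{L}), with $\|v(0)\|_1\le R$ and with
$\|v(t)\|_0\le R$ on $[0,\tau)$. Then $\tau=\infty$ and $\|v(t)\|_1\le C(R)$ for
all $t\ge0$. Any two such solutions of the same equation satisfy
$$ \|v(t+1)-\tilde v(t+1)\|_1\le C(R)\|v(t)-\tilde v(t)\|_0,\qquad t\ge0 . $$
\end{proposition}

\proof Below, $C$ denotes constants depending only on $R$ and the equation. Fix
$T<\tau$, and put $M=1+\max_{[0,T]}\|v_x(t)\|_0$ and $h=M^{-r}$. On $[0,T]$ we
have $\|G(v)\|_0\le CM^r$; for (\ref{N}) this follows from {\bf (f4)}, and for
(\ref{L}) it is clear. Formula (\ref{duh}) with $t_0=\max\{0,t-h\}$ gives
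$$ \|v_x(t)\|_0\le R+Ch^{-1/2}+Ch^{1/2}M^r\le CM^{r/2},\qquad0\le t\le T . $$
Thus $M\le CM^{r/2}$. Since $r<2$, this bounds $M$ independently of $T$, and so
$\tau=\infty$. As $G$ is Lipschitz on bounded sets, the last assertion is Lemma
\ref{gron} for $v-\tilde v$ on $[t,t+1]$, with $b=0$. \qed

\end{document}
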